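\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RR}{R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the $n^{2/3}$ Lower Bound for\\
Disambiguations of Gap Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a total Boolean function of two $n$-bit strings is $0$ whenever
their Hamming distance is at most $\gamma n$, and $1$ whenever it is at least
$(1-\gamma)n$, where $0<\gamma<1/2$. Dahiya, G\"o\"os, Harms, Hatami, Hatami,
Lovett and Yuan recently showed that such a function needs
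$\Omega_\gamma(n^{2/3})$ bits of randomized communication. We give a simpler
proof. It tracks a single potential, which is controlled by an inequality in
one variable. It also imports no theorem: the one Fourier-analytic fact that
it needs is proved by a short second-moment calculation.
\end{abstract}

\section{Introduction}

For $x,y\in\{\pm1\}^n$, let $\dist(x,y)$ count the coordinates in which $x$
and $y$ differ. In the \emph{$\gamma$-Gap Hamming Distance problem}, Alice
holds $x$, Bob holds $y$, and they must answer $0$ if $\dist(x,y)\le\gamma n$
and $1$ if $\dist(x,y)\ge(1-\gamma)n$. With public coins, sampling solves the
problem at cost $O_\gamma(1)$. A \emph{disambiguation} prescribes an answer for
all the remaining pairs too. However this is done, the problem becomes hard.

\begin{theorem}[Dahiya et al.~\cite{DGH}]\label{thm:main}
Fix $\gamma\in(0,1/2)$, and let
$F\colon\{\pm1\}^n\times\{\pm1\}^n\to\{0,1\}$ be any disambiguation of
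$\gamma$-Gap Hamming Distance. Then the public-coin randomized communication
complexity of $F$ is $\Omega_\gamma(n^{2/3})$.
\end{theorem}

We give a short, self-contained proof of this theorem, with the explicit bound
$\Omega(\gamma^2n^{2/3})$. Before~\cite{DGH}, only $\Omega(\log\log n)$ was
known~\cite{BHH}. The conjectured answer is $\Omega_\gamma(n)$~\cite{GHR}.
Chen, Chakraborty, Pavan and Vinodchandran~\cite{CCPV} have since confirmed
this for one-way protocols, and the two-way case remains open.

\paragraph{Pseudo-determinism and parity decision trees.}
A protocol is \emph{pseudo-deterministic} if on each input it returns one
particular valid answer with probability at least $2/3$. For a promise
problem, this is the same as computing a disambiguation. Thus
Theorem~\ref{thm:main} separates randomized from pseudo-deterministic
communication by $O(1)$ versus $\Omega(n^{2/3})$. Earlier work reached
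$O(\log n)$ versus roughly $\sqrt n$, for other problems~\cite{GHR,Wat}.
As shown in~\cite{DGH}, the theorem also raises Gavinsky's $\Omega(\sqrt n)$
bound~\cite{Gav} for randomized parity decision trees that disambiguate Gap
Majority to $\Omega(n^{2/3})$.

\paragraph{Comparison with the original proof.}
We keep the plan of~\cite{DGH}. It alternates between planting agreements and
restricting to a leaf of the protocol, a strategy due to Gavinsky~\cite{Gav},
and it plants through Marton's sequential coupling~\cite{Mar}. The
simplification is in the analysis.
\begin{itemize}
\item The proof in~\cite{DGH} controls distance and min-entropy separately. It
bounds the first by an entropy argument and the second by an induction on
collision probabilities, and it carries a reference string, a radius and an
entropy deficit through the iteration. We let the two effects cancel inside one
potential. Both estimates are then replaced by the elementary
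inequality~\eqref{eq:one-variable}, which is in the style of Talagrand's proofs
of concentration~\cite{Tal}. That inequality applies to every block of
coordinates, so we need neither a random block nor a Chernoff bound.
\item The proof in~\cite{DGH} relies on a theorem of Girish, Sinha, Tal and
Wu~\cite[Theorem~1.5]{GSTW} about protocols on correlated inputs; see
also~\cite{HLPS}. We need only its first-order form,
Lemma~\ref{lem:hiding}(a), and we prove that directly. The statement is theirs.
Our proof of it uses two known ideas: conditioning on a prefix of one input and
a suffix of the other, as in information complexity~\cite{BBCR}, and measuring
the variance of a sum given the transcript, as in the work of Sawettamalya and
Yu on Gap Majority~\cite{SY}.
\end{itemize}

\paragraph{AI methodology.}
The proof and the text of this note were produced by an AI model.

\paragraph{Notation.}
Let $\RR_\delta(F)$ be the least cost of a public-coin protocol that computes
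$F$ with error at most $\delta$ on every input. Once its coins are fixed, a
protocol of cost $d$ partitions the inputs into at most $2^d$ rectangles, its
\emph{leaves}, and its output is constant on each. A \emph{density} on
$\{\pm1\}^m$ is a nonnegative function $f$ with average $1$, and $x\sim f$
means that $x$ is drawn with probability $2^{-m}f(x)$. We write
$\bar I=[m]\setminus I$. The function $\sgn$ acts coordinatewise, with
$\sgn 0=1$. Entropy is measured in bits.

\section{Proof overview}

Fix an integer $d\ge1$ and a small $\eps>0$. An \emph{instance of length $m$}
is a triple $(F,f,g)$, where $F\colon\{\pm1\}^m\times\{\pm1\}^m\to\{0,1\}$ is a
total function, $f$ and $g$ are densities on $\{\pm1\}^m$, and
\[
  \RR_{1/20}(F)\le d,
  \qquad
  \E_{x\sim f,\;y\sim g}F(x,y)\ge\tfrac12
\]
for independent $x$ and $y$. The \emph{potential} of the instance is
\[
  \Phi(F,f,g)\coloneqq
  \max_{(x,y):\,F(x,y)=1}\ \frac{\sqrt{f(x)g(y)}}{(1+\eps)^{\dist(x,y)}}.
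\]
A disambiguation with uniform inputs has potential at most
$(1+\eps)^{-\gamma n}$. In contrast, any instance of length at most
$\gamma n/2$ has potential at least $\frac12(1+\eps)^{-\gamma n/2}$. We show
that an instance can be shortened with little growth in potential. One round
removes $k\approx\gamma n/\sqrt d$ coordinates, as follows.
\begin{enumerate}
\item \emph{Planting.} Each player generates an input, bit by bit, from a
uniform real seed. The protocol hardly notices if the two seeds have the same
signs on a suitable block of $k$ coordinates (Lemma~\ref{lem:hiding}). We fix
the seeds on this block and delete the block. This multiplies the potential by
$O(e^{\eps^2k})$ (Lemma~\ref{lem:seeds}).
\item \emph{Restoring.} The expectation of $F$ may have dropped by a small
constant. Restricting to a leaf brings it back to $1/2$ and multiplies the
potential by $2^{O(d)}$.
\end{enumerate}

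Planting is cheap even when the inputs are far from uniform. A bit with bias
$b$ differs from the sign of its seed with probability $|b|/2$, which adds
about $\eps|b|/2$ to $\ln\Phi$. But deleting the bit also deletes its factor in
the density, which takes about $b^2/8$ away. The net increase is at most
$\eps^2/2$, whatever $b$ is.

After $O(\sqrt d/\gamma)$ rounds the instance is short, and $\ln\Phi$ has grown
by at most $\eps^2n+O(d^{3/2}/\gamma)$. It must have grown by
$\Omega(\eps\gamma n)$. Taking $\eps$ to be a small multiple of $\gamma$ gives
$d^{3/2}=\Omega(\gamma^3n)$.

\section{Hiding agreements from a protocol}

\begin{lemma}\label{lem:hiding}
Let $U,V$ be independent and uniform in $\{\pm1\}^m$, and let
$\Pi\in\{0,1\}$ be the output on $(U,V)$ of a randomized protocol of cost
$d\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\bigl|\E\bigl[\Pi\sum_iU_iV_i\bigr]\bigr|\le2\sqrt d$.
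\item For each positive integer $k\le m/(40\sqrt d)$, some set
$I\subseteq[m]$ of size $k$ satisfies
\[
  \E[\Pi\mid U_I=V_I]\ge\E\Pi-\tfrac1{10}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By averaging we may fix the coins. Let $L$ be the leaf reached, and put
\[
  \alpha_i\coloneqq\E[U_i\mid L,U_{<i}],\qquad
  \beta_i\coloneqq\E[V_i\mid L,V_{>i}].
\]
A sign with mean $\alpha$ has entropy at most $1-\alpha^2/2$. So the chain rule
gives $m-d\le H(U\mid L)\le m-\frac12\sum_i\E\alpha_i^2$, that is,
$\sum_i\E\alpha_i^2\le2d$. In the same way, $\sum_i\E\beta_i^2\le2d$.

Put $\xi_i\coloneqq U_i-\alpha_i$ and $\eta_i\coloneqq V_i-\beta_i$. We compare
$S\coloneqq\sum_iU_iV_i$ with $S'\coloneqq\sum_i\xi_i\eta_i$. Condition on $L$.
Then $U$ and $V$ are independent, $\xi_i$ is orthogonal to every function of
$U_{<i}$, and $\eta_i$ is orthogonal to every function of $V_{>i}$. Hence
$\xi_i\eta_i$ has mean zero, and it is orthogonal to $U_jV_j$ and to
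$\xi_j\eta_j$ for all $j\ne i$: use $\xi_i$ if $j<i$, and $\eta_i$ if $j>i$.
For $j=i$ we have $\E[\xi_iU_i\mid L]=\E[\xi_i^2\mid L]=\E[1-\alpha_i^2\mid L]$,
and likewise for $\eta_i$. Averaging over $L$,
\[
  \E[\Pi S']=0,
  \qquad
  \E[SS']=\E[S'^2]=\sum_i\E\bigl[(1-\alpha_i^2)(1-\beta_i^2)\bigr]\ge m-4d.
\]
Since $\E S^2=m$, it follows that $\E[(S-S')^2]\le4d$. By Cauchy--Schwarz,
$|\E[\Pi S]|=|\E[\Pi(S-S')]|\le2\sqrt d$.

(b) By (a), some coordinate $i$ satisfies
\[
  \E[\Pi\mid U_i=V_i]=\E\Pi+\E[\Pi\,U_iV_i]\ge\E\Pi-2\sqrt d/m.
\]
Treating the common value $U_i=V_i$ as a public coin gives a protocol of cost
$d$ on the other coordinates, so we can repeat. At least $m/2$ coordinates
always remain, so $k$ steps lose at most $4k\sqrt d/m\le1/10$.
\end{proof}

\section{Sampling from uniform seeds}

Let $f$ be a density on $\{\pm1\}^m$. Write $b_i=b_i(x_{<i})$ for the mean of
$x_i$ under $f$ given the prefix $x_{<i}$, with $b_i=0$ if the prefix has
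probability zero. Then $f(x)=\prod_i(1+b_ix_i)$. A \emph{seed} $s\in(-1,1)^m$
generates a string $x$ from left to right by the rule
\begin{equation}\label{eq:rule}
  x_i\coloneqq\sgn(s_i+b_i).
\end{equation}
If $s_i$ is uniform, then $x_i$ has conditional mean $b_i$. So a uniform seed
generates $x\sim f$.

Now fix a set $I\subseteq[m]$ and the part $s_I$ of the seed. Every
$x'\in\{\pm1\}^{\bar I}$ extends to a unique string $x$ that
obeys~\eqref{eq:rule} for all $i\in I$, by filling in these coordinates in
increasing order. If $s_{\bar I}$ is uniform, then $x'=x_{\bar I}$ has density
$f'(x')=\prod_{i\notin I}(1+b_ix_i)$. Therefore
\begin{equation}\label{eq:density}
  \sqrt{f'(x')}=Z\cdot\frac{\sqrt{f(x)}}{(1+\eps)^{\dist(x_I,\,\sgn s_I)}},
  \qquad\text{where}\quad
  Z\coloneqq\prod_{i\in I}
  \frac{(1+\eps)^{\one[x_i\ne\sgn s_i]}}{\sqrt{1+b_ix_i}}.
\end{equation}
The denominators in $Z$ are nonzero because $|s_i|<1$. Note that $Z$ is
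determined by $s_I$ and $x'$.

\begin{lemma}\label{lem:seeds}
For every density $f$ and every set $I$, a uniform seed $s\in(-1,1)^m$ gives
$\E Z\le e^{\eps^2|I|/2}$.
\end{lemma}

\begin{proof}
Let $i\in I$ and condition on $s_{<i}$. This determines $b=b_i$ and all earlier
factors of $Z$. By symmetry, assume $b\ge0$. Then $x_i=\pm1$ with probability
$(1\pm b)/2$. The event $x_i\ne\sgn s_i$ has probability $b/2$ and implies
$x_i=1$. So the factor of $Z$ indexed by $i$ has conditional expectation
\begin{equation}\label{eq:one-variable}
  \frac{\sqrt{1+b}+\sqrt{1-b}}{2}+\frac{\eps b}{2\sqrt{1+b}}
  \ \le\ 1-\frac{b^2}{8}+\frac{\eps b}{2}
  \ \le\ 1+\frac{\eps^2}{2}.
\end{equation}
Here the first term is at most $1-b^2/8$ because its square is
$(1+\sqrt{1-b^2})/2\le1-b^2/4$, and the last step is $(b-2\eps)^2\ge0$.
Applying this bound to each $i\in I$, from the largest down, proves the lemma.
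\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{lemma}[One round]\label{lem:round}
Let $(F,f,g)$ be an instance of length $m$, and let $k\le m/(40\sqrt d)$ be a
positive integer. Then some instance of length $m-k$ has potential at most
$2^{11d}\,e^{\eps^2k}\,\Phi(F,f,g)$.
\end{lemma}

\begin{proof}
\emph{Planting.} Let $\Pi$ be a protocol for $F$ with cost $d$ and error at
most $1/20$. Consider the following protocol on inputs $U,V\in\{\pm1\}^m$.
Alice picks a uniform seed $s$ subject to $\sgn s=U$ and generates $x$ using
$f$. Bob picks a uniform seed $t$ subject to $\sgn t=V$ and generates $y$ using
$g$. They output $\Pi(x,y)$.

For independent uniform $U$ and $V$, this protocol accepts with probability at
least $\frac12-\frac1{20}$. By Lemma~\ref{lem:hiding}(b), there is a set $I$ of
size $k$ such that it accepts with probability at least $\frac7{20}$
conditioned on $U_I=V_I$. We work under this conditioning from now on.

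Let $Z_A$ and $Z_B$ be the quantity $Z$ of~\eqref{eq:density} for Alice and for
Bob, and let $\mathcal G$ be the event that both are at most
$20e^{\eps^2k/2}$. Each seed on its own is still uniform, so
Lemma~\ref{lem:seeds} and Markov's inequality give
$\Pr[\mathcal G^c]\le\frac2{20}$. Since $F$ is total, $\Pi$ errs with
probability at most $\frac1{20}$ on every pair. Hence
\begin{equation}\label{eq:advantage}
  \E\bigl[\Pi\,\one_{\mathcal G}\,(2F-1)\bigr]
  \ge\E\Pi-\Pr[\mathcal G^c]-2\Pr[\Pi=1,\,F=0]
  \ge\tfrac7{20}-\tfrac2{20}-\tfrac2{20}>\tfrac18,
\end{equation}
where $\Pi$ and $F$ are evaluated at $(x,y)$.

Fix $s_I$, $t_I$ and the coins of $\Pi$ so that the expectation
in~\eqref{eq:advantage} remains at least $1/8$, and let
$w\coloneqq\sgn s_I=\sgn t_I$. Now $x'=x_{\bar I}$ and $y'=y_{\bar I}$ are
independent, with densities $f'$ and $g'$ as in~\eqref{eq:density}. Moreover,
$x'$ determines $x$ and $Z_A$, and $y'$ determines $y$ and $Z_B$. In
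particular, $F'(x',y')\coloneqq F(x,y)$ is a total function with
$\RR_{1/20}(F')\le d$.

\smallskip
\emph{Restoring.} The event $\{\Pi=1\}\cap\mathcal G$ is a disjoint union of at
most $2^d$ rectangles of pairs $(x',y')$. One of them, $A\times B$, therefore
satisfies
\[
  \E\bigl[\one_{A\times B}\,(2F'-1)\bigr]\ge2^{-d-3}.
\]
This implies both $\Pr[A\times B]\ge2^{-d-3}$ and
$\E[F'\mid A\times B]\ge1/2$. Let $\tilde f$ and $\tilde g$ be $f'$ and $g'$
conditioned on $A$ and $B$. Then $(F',\tilde f,\tilde g)$ is an instance of
length $m-k$.

The product $\tilde f(x')\tilde g(y')$ vanishes outside $A\times B$ and is at
most $2^{d+3}f'(x')g'(y')$ inside. Also,
$\dist(x,y)\le\dist(x',y')+\dist(x_I,w)+\dist(y_I,w)$. So
by~\eqref{eq:density}, every $(x',y')\in A\times B$ with $F'(x',y')=1$
satisfies
\[
  \frac{\sqrt{\tilde f(x')\tilde g(y')}}{(1+\eps)^{\dist(x',y')}}
  \le2^{(d+3)/2}\,Z_AZ_B\,\frac{\sqrt{f(x)g(y)}}{(1+\eps)^{\dist(x,y)}}
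  \le400\cdot2^{(d+3)/2}\,e^{\eps^2k}\,\Phi(F,f,g).
\]
Finally, $400\cdot2^{(d+3)/2}\le2^{11d}$ because $d\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\coloneqq\RR_{1/20}(F)$, which is at least $1$ since $F$ is not constant.
Reducing the error from $1/3$ to $1/20$ costs a constant factor, so it suffices
to prove $d\ge\gamma^2n^{2/3}/6400$. Put
\[
  \eps\coloneqq\gamma/8,\qquad
  k\coloneqq\bigl\lfloor\gamma n/(80\sqrt d)\bigr\rfloor.
\]
If $k=0$, then $d>\gamma^2n^2/6400$ and we are done. So assume $k\ge1$.

The function $1-F(x,-y)$ is also a disambiguation, with the same complexity.
We may therefore assume that $F=1$ on at least half of all pairs. Then
$(F,1,1)$ is an instance of length $n$. Its potential is at most
$(1+\eps)^{-\gamma n}$, since $F(x,y)=1$ forces $\dist(x,y)>\gamma n$.

Apply Lemma~\ref{lem:round} as long as the length exceeds $\gamma n/2$; our
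choice of $k$ permits this. The number $T$ of rounds satisfies
$1\le T\le n/k\le160\sqrt d/\gamma$. In the final instance $(F_T,f_T,g_T)$, the
uniform average of $F_T(x,y)f_T(x)g_T(y)$ is at least $1/2$. So some pair with
$F_T(x,y)=1$ has $f_T(x)g_T(y)\ge1/2$, and its distance is at most the final
length, hence at most $\gamma n/2$. Thus
\[
  \tfrac12(1+\eps)^{-\gamma n/2}
  \le\Phi(F_T,f_T,g_T)
  \le2^{11dT}\,e^{\eps^2n}\,(1+\eps)^{-\gamma n}.
\]
Taking logarithms and using $\ln(1+\eps)\ge\eps/2$, we get
\[
  \frac{\gamma^2n}{64}=\frac{\eps\gamma n}{4}-\eps^2n
  \le12\,dT\le\frac{1920\,d^{3/2}}{\gamma}.
\]
Since $64\cdot1920<6400^{3/2}$, this gives $d\ge\gamma^2n^{2/3}/6400$.
\end{proof}

\end{document}
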